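\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\hb}[1]{\overline{#1}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Autocorrelation Coefficients of Rudin-Shapiro Polynomials]
{A Short Proof of the Bounds on Autocorrelation Coefficients of
Rudin-Shapiro Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the largest modulus of an autocorrelation
coefficient of the $n$-th Rudin-Shapiro polynomial, at a nonzero shift, lies
between $\mu^{n-3}$ and $\mu^{n}$, where $\mu=1.658967\cdots$ is the real root
of $x^3+x^2-2x-4$. The upper bound comes from a weighted sum of three squares
which grows by a factor of at most $\mu^2$ at each step of the recursion.
No estimates for matrix products and no machine computations are needed.
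\end{abstract}

\vspace{3mm}

{\small \textbf{\textit{Keywords --- }} Rudin-Shapiro polynomials,
autocorrelation coefficients, peak sidelobe level, extremal norm}

\section{Introduction}

The Rudin-Shapiro polynomials go back to the work of Golay \cite{Go} and
Shapiro \cite{Sh} in 1951 and of Rudin \cite{Ru} in 1959. Put $L_n=2^n$ and
$P_0=Q_0=1$, and for $n\ge0$ let
\begin{equation}\label{def}
P_{n+1}(z):=P_n(z)+z^{L_n}Q_n(z),\qquad Q_{n+1}(z):=P_n(z)-z^{L_n}Q_n(z).
\end{equation}
Each of $P_n$ and $Q_n$ has $L_n$ coefficients, all equal to $\pm1$.
Throughout, $|z|=1$. The parallelogram law and induction give
\begin{equation}\label{par}
|P_n(z)|^2+|Q_n(z)|^2=2L_n.
\end{equation}
Define the integers $a_n(k)$ and $b_n(k)$ by
\[
|P_n(z)|^2=\sum_{k\in\mathbb Z}a_n(k)z^k,\qquad
\left(\hb{P_n}Q_n\right)(z)=\sum_{k\in\mathbb Z}b_n(k)z^k.
\]
Both vanish when $|k|\ge L_n$. Also $a_n(0)=L_n$ and $a_n(-k)=a_n(k)$.
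The quantities to be estimated are
\[
A_n:=\max_{1\le k\le L_n-1}|a_n(k)|,\qquad
B_n:=\max_{1\le k\le L_n-1}|b_n(k)|.
\]

The polynomial $g(x):=x^3+x^2-2x-4$ changes sign on $(3/2,2)$. Let $\mu$ be a
root in this interval, so that
\begin{equation}\label{mu}
\mu^3+\mu^2=2\mu+4,\qquad 3/2<\mu<2.
\end{equation}
Since $-g(x)g(-x)=x^6-5x^4+12x^2-16$, the number
$\lambda:=\mu^2=2.752171\cdots$ is the real root of the increasing cubic
$x^3-5x^2+12x-16$. We will prove

\begin{thm}\label{main}
For every $n\ge1$,
\[
\mu^{n-3}\le A_n\le\mu^n
\qquad\text{and}\qquad
\mu^{n-2}\le B_n\le\max_{k\in\mathbb Z}|b_n(k)|\le\mu^{n+1}.
\]
\end{thm}

\begin{cor}
Both $A_n$ and $B_n$ have exact order $\lambda^{n/2}=2^{\alpha n}$, where
$\alpha=\frac{\log\lambda}{2\log 2}=0.730285\cdots$.
\end{cor}

Theorem \ref{main} contains the bounds in the main theorem of Allouche, Choi,
Denise, Erd\'elyi and Saffari \cite[Theorem 1]{ACDES}, with the constants
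$C_1=\mu^{-3}$, $C_2=\mu$ and $C_3=\mu^{-2}$. Their upper bounds have
$1.00000100000025\,\lambda$ in place of $\lambda$.\footnote{The statement in
\cite{ACDES} also mentions, in parentheses, that $b_n(0)=2-L_n$ and
$b_n(-k)=b_n(k)$. As pointed out in \cite{KL}, these formulas are not correct
in general; the correct ones are in \eqref{ba} below. We therefore bound
$b_n(k)$ for both signs of $k$.}
The exact order is known from Choi \cite{Ch}, and further proofs were given by
Katz and van der Linden \cite{KL} and by Tarnu \cite{Tar}. The contribution of
this note is the proof, which uses nothing beyond \eqref{def}, \eqref{par} and
\eqref{mu}.

As an application we recover Tarnu's theorem on the periodic autocorrelations
\cite[Theorem 12]{Tar}, with explicit constants.

\begin{thm}\label{per}
For every $n\ge3$,
\[
4\mu^{n-5}\le\max_{1\le k\le L_n-1}|a_n(k)+a_n(L_n-k)|\le4\mu^{n-2}.
\]
\end{thm}

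\section{Upper bound for the autocorrelation coefficients}

H{\o}holdt, Jensen and Justesen \cite{HJJ} found a recursion for $a_n(k)$ and
deduced that $A_n\ll(1.8426\cdots)^n$. Following work of Taghavi
\cite{Ta1,Ta2}, the papers \cite{ACDES,Ch} write the coefficients in terms of
long products of $3\times3$ matrices, cut the products into blocks, and bound
the spectral norms of the blocks with the help of a computer. Tarnu \cite{Tar}
shortened this argument considerably. His version diagonalizes a matrix $U$,
estimates the blocks $U^jV^k$ for $j\ge22$, checks those with $j\le21$
numerically, and treats one exceptional block separately. Katz and van der
Linden \cite{KL} combine an iterated recursion, a separate study of special
shifts and exact computation in a number field. They obtain the best possible
constant: $A_n\le5\mu^{n-4}$.

The plan here is as follows. Lemma \ref{rec} is the known recursion; compare
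\cite[Theorem 2.2]{HJJ} and \cite[Section 2]{KL}. We apply it to a triple of
coefficients which is a slight variant of the one in \cite{Tar}. The new step
is Lemma \ref{key}, which gives a quadratic form that controls each single step
of the recursion. The upper bound is then immediate by induction.

\begin{lem}\label{rec}
We have
\begin{align}
a_{n+1}(L_n+j)&=b_n(j) &&(n\ge0,\ |j|<L_n),\label{ab}\\
b_n(0)=0,\qquad b_n(\pm k)&=2a_{n-1}(k)\mp a_n(k) &&(n\ge1,\ k\ge1).\label{ba}
\end{align}
\end{lem}

\begin{proof}
Let $n\ge0$ and $G:=z^{L_n}\hb{P_n}Q_n$. By \eqref{def} and \eqref{par},
\[
|P_{n+1}|^2=2L_n+G+\hb G,\qquad
\hb{P_{n+1}}Q_{n+1}=2\left(|P_n|^2-L_n\right)-G+\hb G.
\]
Only positive powers of $z$ occur in $G$. So the first identity says that
$G=\sum_{k\ge1}a_{n+1}(k)z^k$, which gives \eqref{ab}. Inserting this in the
second identity and comparing coefficients gives \eqref{ba} with $n+1$ in
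place of $n$.
\end{proof}

For $n\ge1$ and $0<k<L_n$, let
\[
\omega_n(k):=\bigl(a_n(k),\ a_n(L_n-k),\ a_{n-1}(k)\bigr).
\]
Thus $\omega_1(1)=(1,1,0)$. If $\omega_n(k)=(u,v,w)$, then Lemma \ref{rec}
gives $a_{n+1}(L_n\pm k)=2w\mp u$ and $a_{n+1}(L_n)=0$. Since
$a_n(L_n+k)=a_n(L_n)=0$, it follows that
\begin{equation}\label{step}
\begin{aligned}
\omega_{n+1}(L_n-k)&=(2w+u,\ 2w-u,\ v),\\
\omega_{n+1}(L_n+k)&=(2w-u,\ 2w+u,\ 0),\\
\omega_{n+1}(L_n)&=(0,0,0).
\end{aligned}
\end{equation}
These formulas account for all the triples at level $n+1$. Now define
\[
E(u,v,w):=\mu u^2+2v^2+2\mu^2w^2.
\]

\begin{lem}\label{key}
For all real $u,v,w$, both $E(2w+u,2w-u,v)$ and $E(2w-u,2w+u,0)$ are at most
$\mu^2E(u,v,w)$.
\end{lem}

\begin{proof}
The terms in $v^2$ cancel in the following difference, and we get
\begin{align*}
\mu^2E(u,v,w)&-E(2w+u,2w-u,v)\\
&=(\mu^3-\mu-2)u^2+4(2-\mu)uw+(2\mu^4-4\mu-8)w^2\\
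&=\frac{2-\mu}{1+\mu}\,\bigl((1+\mu)u+2w\bigr)^2\ \ge\ 0.
\end{align*}
The second equality holds because $g(\mu)=0$ and
\begin{align*}
\mu^3-\mu-2&=(2-\mu)(1+\mu)+g(\mu),\\
(1+\mu)(2\mu^4-4\mu-8)&=4(2-\mu)+(2\mu^2+4)g(\mu).
\end{align*}
This proves the first bound. Applying it to $(-u,0,w)$ gives the second, as
$E(-u,0,w)\le E(u,v,w)$.
\end{proof}

We have $E(\omega_1(1))=\mu+2<4<2\mu^2$. By \eqref{step}, Lemma \ref{key} and
induction, $E(\omega_n(k))\le2\mu^{2n}$ whenever $n\ge1$ and $0<k<L_n$. Hence
\[
2a_n(k)^2\le E(\omega_n(L_n-k))\le2\mu^{2n},
\]
that is, $A_n\le\mu^n$. By \eqref{ab}, $|b_n(j)|\le A_{n+1}\le\mu^{n+1}$ for
every $j$. The upper bounds in Theorem \ref{main} are proved.

\section{Lower bound for the autocorrelation coefficients}

As in \cite[Section 3]{ACDES}, where the idea is credited to Taghavi, we follow
the shifts nearest to $L_n/3$ and $2L_n/3$. The earlier proofs diagonalize the
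resulting recursion. It is enough to use one left eigenvector, together with
the fact that $B_n$ is nondecreasing.

For this fact, let $n\ge1$ and $0<k<L_n$. Since $a_n(L_n+k)=0$,
Lemma \ref{rec} gives
\begin{equation}\label{mono}
b_{n+1}\bigl(\pm(L_n+k)\bigr)=\mp a_{n+1}(L_n+k)=\mp b_n(k).
\end{equation}
Therefore $B_{n+1}\ge B_n$ and $A_{n+1}\ge B_n$.

Let $k_1:=1$ and $k_{n+1}:=L_n-k_n$, so that $0<k_n<L_n$, and write
$\omega_n(k_n)=(u_n,v_n,w_n)$. By \eqref{step},
\[
(u_{n+1},v_{n+1},w_{n+1})=(2w_n+u_n,\ 2w_n-u_n,\ v_n).
\]
Put $F_n:=u_n+(1+\mu)(v_n-\mu w_n)$. Then $F_1=\mu+2$, and by \eqref{mu},
\[
F_{n+1}=-\mu u_n-\mu(1+\mu)v_n+(2\mu+4)w_n=-\mu F_n.
\]
So $|F_n|=(\mu+2)\mu^{n-1}$.

For $j\ge1$ we have $v_{j+1}=b_j(k_j)$ by \eqref{ba}, and $w_{j+1}=v_j$. Also
$v_1=1=B_1$ and $w_1=0$. As $B_n$ is nondecreasing, each of $|v_{n+1}|$,
$|v_n|$ and $|w_n|$ is at most $B_n$. Substituting $u_n=2w_n-v_{n+1}$ in $F_n$,
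we find
\[
(\mu+2)\mu^{n-1}=\left|-v_{n+1}+(1+\mu)v_n-(\mu^2+\mu-2)w_n\right|
\le\mu(\mu+2)B_n.
\]
Thus $B_n\ge\mu^{n-2}$ for all $n\ge1$. Finally $A_1=1$, and
$A_n\ge B_{n-1}\ge\mu^{n-3}$ for $n\ge2$. The proof of Theorem \ref{main} is
complete. \qed

\medskip

By \eqref{mono} and $b_1(-1)=1$, the lower bound $\mu^{n-3}$ holds for
$\max_{k<0}|b_n(k)|$ as well.

\section{Application of Theorem \ref{main}}

\noindent{\bf Proof of Theorem \ref{per}.}
By Lemma \ref{rec}, the sum $a_n(k)+a_n(L_n-k)$ vanishes for $k=L_{n-1}$, and
it equals $4a_{n-2}(j)$ for $k=L_{n-1}\pm j$ with $0<j<L_{n-1}$. Its largest
modulus is therefore $4A_{n-2}$, and Theorem \ref{main} applies. \qed

\section{Concluding remark}

Bounding all products of a family of matrices by choosing a norm adapted to
the family is a standard idea, going back to Rota and Strang \cite{RS}. Its
setting is the theory of the joint spectral radius, whose relevance to the
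present problem is discussed in \cite{Tar}. Lemma \ref{key} shows that, with
the coordinates $\omega_n(k)$, the weighted Euclidean norm $\sqrt E$ is already
an extremal norm.

The weights can be found as follows. The first map in \eqref{step} has the
eigenvector $e=(2-\mu^2,-\mu,1)$ with eigenvalue $-\mu$. If a positive definite
form grows by a factor of at most $\mu^2$ under this map, then equality holds
at $e$. This forces the gradient of the form at $e$ to be a multiple of the
left eigenvector $(1,\,1+\mu,\,-\mu(1+\mu))$ used in Section 3. The only
diagonal forms with this property are the multiples of $E$.

The argument gives the exact order of growth, but not the optimal constant
$5\mu^{-4}=0.660\cdots$ in the upper bound for $A_n$, for which we refer to
\cite{KL}.

\begin{thebibliography}{99}

\bibitem{ACDES} J.-P. Allouche, S. Choi, A. Denise, T. Erd\'elyi and
B. Saffari, \emph{Bounds on autocorrelation coefficients of Rudin-Shapiro
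polynomials}, Anal. Math. \textbf{45} (2019); arXiv:1901.06832.

\bibitem{Ch} S. Choi, \emph{Bounds on autocorrelation coefficients of
Rudin-Shapiro polynomials II}, J. Approx. Theory \textbf{254} (2020).

\bibitem{Go} M. J. E. Golay, \emph{Static multislit spectrometry and its
application to the panoramic display of infrared spectra}, J. Opt. Soc. Amer.
\textbf{41} (1951), 468--472.

\bibitem{HJJ} T. H{\o}holdt, H. E. Jensen and J. Justesen, \emph{Aperiodic
correlations and the merit factor of a class of binary sequences}, IEEE Trans.
Inform. Theory \textbf{31} (1985), 549--552.

\bibitem{KL} D. J. Katz and C. M. van der Linden, \emph{Peak sidelobe level
and peak crosscorrelation of Golay-Rudin-Shapiro sequences}, IEEE Trans.
Inform. Theory \textbf{68} (2022); arXiv:2108.07318.

\bibitem{RS} G.-C. Rota and G. Strang, \emph{A note on the joint spectral
radius}, Indag. Math. \textbf{22} (1960), 379--381.

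\bibitem{Ru} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc.
Amer. Math. Soc. \textbf{10} (1959), 855--859.

\bibitem{Sh} H. S. Shapiro, \emph{Extremal problems for polynomials and power
series}, Master's thesis, MIT, 1951.

\bibitem{Ta1} M. Taghavi, \emph{An estimate on the correlation coefficients of
the Rudin-Shapiro polynomials}, Iranian J. Sci. Tech. \textbf{20} (1996),
no.~2.

\bibitem{Ta2} M. Taghavi, \emph{Upper bounds for the autocorrelation
coefficients of the Rudin-Shapiro polynomials}, Korean J. Comput. Appl. Math.
\textbf{4} (1997), no.~1.

\bibitem{Tar} D. Tarnu, \emph{On maximal autocorrelations of Rudin-Shapiro
sequences}, J. Approx. Theory \textbf{287} (2023); arXiv:2202.05897.

\end{thebibliography}

\end{document}
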